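\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathfrak{S}}
\newcommand{\del}{\partial}
\newcommand{\vect}{\mathit{Vect}}
\newcommand{\gl}{\mathit{gl}}
\newcommand{\sltwo}{\mathit{sl}_2}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dv}{\operatorname{div}}

\title[Modules of multidifferential operators]{Classification of the modules
of multidifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We classify the spaces of $p$-linear differential operators of order at most
$k$ on tensor densities, as modules over the Lie algebra of vector fields of
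a manifold of dimension at least three. The result holds for all $p$ and $k$
and all real weights. For bidifferential operators, it also holds on surfaces.

The answer depends on the number $r$ of nonzero weights, the weight $\mu$ of
the values being counted as $1-\mu$. For a given shift, the modules with
$r\geq 2k-1$ are all isomorphic, those with $r\leq 2k-3$ determine their
weights up to a permutation, and those with $r=2k-2$ fall into finitely many
classes, which we describe.
\end{abstract}
\maketitle

\section{Introduction}
Vector fields on a manifold $M$ act on the differential operators between
tensor densities, and this action depends on the weights of the densities.
Duval and Ovsienko~\cite{do} asked which weights give isomorphic modules.
For $\dim M\geq2$, they found that the modules of second order linear
operators from $\nu$-densities to $\nu$-densities are all isomorphic, except
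for $\nu=0,\frac12,1$. From the third order on, the module determines $\nu$ up
to the conjugation $\nu\mapsto1-\nu$~\cite{lmt}. Further results on linear
operators are in~\cite{gar,go,lo,mat}.

Boniver~\cite{bon} constructed the projectively equivariant symbol of
bidifferential operators in order to approach the same question for them. The
later answers that we know of concern dimension one. Bouarroudj~\cite{bou}
classified the modules of multidifferential operators of orders $1$ and $2$ on
the line and the circle. Chen, Su, Wu and Xiao~\cite{cswx} showed that a
tensor product of density modules on the line determines its weights, and that
the endomorphisms of its jets along the diagonal stabilize at an order at most
quadratic in the number of factors.

We solve the classification problem for any number of arguments, any order and
any weights when $\dim M\geq3$, and for bidifferential operators when
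$\dim M\geq2$. Consider the operators of order at most $k$ that send densities
of weights $\lambda_1,\dots,\lambda_p$ to a density of weight $\mu$. Put
$\lambda_0=1-\mu$, and let $r$ be the number of nonzero terms among
$\lambda_0,\dots,\lambda_p$. The shift $\mu-\lambda_1-\dots-\lambda_p$ is an
invariant of the module. Once it is fixed, Theorem~\ref{thm.main} says the
following.
\begin{itemize}
\item The modules with $r\geq2k-1$ form a single class.
\item A module with $r\leq2k-3$ determines $\lambda_0,\dots,\lambda_p$ up to a
permutation.
\item The modules with $r=2k-2$ form finitely many classes. They are told
apart by coincidences among the weights and by a product of Catalan numbers.
\end{itemize}
Thus the weights become visible abruptly, at an order close to $r/2$. The
exceptional r\^ole of half-densities in~\cite{do} is the first instance of the
third case. No resonant or critical shift has to be excluded, and
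isomorphisms are not assumed to be local or continuous. On surfaces, for
$p\geq3$, the cases $r=2k-3$ and $r=2k-4$ are left open.

We do not use an equivariant symbol map. Isomorphisms are built instead from
\emph{designs}, a tool from the study of Nullstellensatz proofs
(see~\cite{bik}), for the problem of distributing the weights of one module so
as to obtain those of the other. The order at which the construction is first
obstructed is the degree $\lceil r/2\rceil+1$ that appears in the lower bound
of Impagliazzo, Pudl\'ak and Sgall~\cite{ips} for the subset sum problem. We
derive it from Kostant's theorem~\cite{kos}, which also identifies the
obstruction.

In Section~\ref{sec.defi}, we define an equivalence relation on the weights
and translate the problem into one about polynomials of bounded degree.
Section~\ref{sec.inv} shows that isomorphic modules have equivalent weights,
and Section~\ref{sec.iso} proves the converse. The results are put together in
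Section~\ref{sec.class}, where we also settle the case of bidifferential
operators on surfaces.

\section{Definitions}\label{sec.defi}
\subsection{Multidifferential operators}
Let $M$ be a smooth manifold of dimension $n\geq2$. In coordinates, a vector
field acts on a density of weight $\nu\in\R$ by $L_Xf=X.f+\nu(\dv X)f$.

Let $p\geq1$, $I=\{0,\dots,p\}$ and $\lambda\in\R^I$. We denote by
$\D^k_\lambda$ the space of $p$-linear differential operators of total order
at most $k$ that send densities of weights $\lambda_1,\dots,\lambda_p$ to a
density of weight $\mu=1-\lambda_0$. It is a $\vect(M)$-module for
\[
(L_XA)(f_1,\dots,f_p)=L_X(A(f_1,\dots,f_p))
-\sum_{i=1}^pA(f_1,\dots,L_Xf_i,\dots,f_p).
\]
If $f_0$ has weight $\lambda_0$ and compact support, then
$\int f_0A(f_1,\dots,f_p)$ is invariantly defined. We put
\[
\sigma=\sum_{i\in I}\lambda_i,\qquad r=\#\{i\in I:\lambda_i\neq0\}.
\]
The \emph{shift} is $\delta=1-\sigma$. We shall compare $\lambda$ with a
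second family $\lambda'\in\R^I$, and mark with a prime the objects attached to
the latter.

\subsection{Equivalent weights}
Assume that $r=2d>0$. We call $\lambda$ \emph{constant} if its nonzero entries
are all equal, \emph{balanced} if they take two distinct values, $d$ times
each, and \emph{ordinary} otherwise. We call it \emph{symmetric} if $-\lambda$
is a permutation of $\lambda$. For $c>0$, let $n_c$ be the number of indices
such that $|\lambda_i|=c$. We set
\[
\kappa(\lambda)=\prod_{c>0}\frac{1}{n_c/2+1}\binom{n_c}{n_c/2}
\]
if all the $n_c$ are even, and $\kappa(\lambda)=0$ otherwise.

\begin{defi}\label{def.equiv}
The families $\lambda$ and $\lambda'$ are \emph{$k$-equivalent} if
$\sigma=\sigma'$ and one of the following conditions holds:
\begin{enumerate}
\item $\lambda'$ is a permutation of $\lambda$;
\item $r\geq2k-1$ and $r'\geq2k-1$;
\item $r=r'=2k-2>0$ and both families are balanced;
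\item $r=r'=2k-2>0$, both families are ordinary,
$\kappa(\lambda)=\kappa(\lambda')$, and both or neither are symmetric.
\end{enumerate}
\end{defi}

\subsection{Polynomial form}
Let $P=\bigoplus P_j$ be the graded algebra of polynomials in the points
$x_0,\dots,x_p\in\R^n$, and $P^t$ the subalgebra of those invariant under
simultaneous translations. A polynomial vector field $X$ acts on $P$ by
\[
L^\lambda_X=\sum_{i\in I}\bigl(X(x_i).\del_{x_i}+\lambda_i\dv X(x_i)\bigr).
\]

\begin{defi}
Let $\sigma=\sigma'$. A \emph{$k$-morphism} from $\lambda$ to $\lambda'$ is a
linear map $\Phi:P_{\leq k}\to P_{\leq k}$ that preserves the degree and
satisfies $\Phi L^\lambda_X=L^{\lambda'}_X\Phi$ on $P_j$ whenever $X$ has
homogeneous coefficients of degree $q+1$, with $j\leq k$ and $j+q\leq k$. It
is a \emph{$k$-isomorphism} if it is bijective.
\end{defi}

Such a map commutes with the natural action of $\gl_n$. In particular, it
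preserves the degree in each of the $n$ coordinates. It also preserves $P^t$.
The analogous truncation in one variable is used in~\cite[Lemma~2.7]{cswx}.

\begin{prop}\label{prop.red}
The $\vect(M)$-modules $\D^k_\lambda$ and $\D^k_{\lambda'}$ are isomorphic if
and only if $\sigma=\sigma'$ and there is a $k$-isomorphism from $\lambda$ to
$\lambda'$. The isomorphism can then be chosen to be a differential operator
that commutes with all local diffeomorphisms.
\end{prop}
\begin{proof}
Let $T:\D^k_{\lambda'}\to\D^k_\lambda$ be an equivariant linear bijection. If
$A$ vanishes on an open set, then $L_XTA=TL_XA=0$ for all $X$ supported there.
Therefore $L_XTA$ vanishes on that set for every $X$. So $L_XT$ is local. By
Peetre's theorem~\cite{pee}, it is a differential operator on any relatively
compact ball $\Omega$ of a chart.

On $\Omega$, the operators $S_\nu=L_{\del_\nu}T$ commute with the constant
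fields, so they have constant coefficients. They satisfy
$\del_\nu S_{\nu'}=\del_{\nu'}S_\nu$. As $n\geq2$, it follows that
$S_\nu=\del_\nu S$ for an operator $S$ with constant coefficients. For each
$A$, the operator $TA-SA$ has constant coefficients on $\Omega$. The
differential operator $L_XS-SL_X$ thus has finite rank, and hence vanishes. If
$\widetilde S$ is obtained in the same way from $T^{-1}$, then
$\del_1^2S\widetilde S=\del_1^2\widetilde SS=\del_1^2$, so that $\widetilde S$
is the inverse of $S$.

Let $\mathfrak d\subset P$ be the ideal of the diagonal $x_0=\dots=x_p$. The
integral $\int f_0A(f_1,\dots,f_p)$ gives an invariant pairing between the
operators with compact support in $\Omega$ and $P/\mathfrak d^{k+1}$. The
latter is the space of polynomial maps from $\R^n$ to the dual of the space of
coefficients of $A$. So the transpose of $S$ is a bijection of
$P/\mathfrak d^{k+1}$, and it intertwines $L^\lambda$ and $L^{\lambda'}$. The
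Euler field acts in degree $j$ by $j+n\sigma$ and by $j+n\sigma'$. Hence
$\sigma=\sigma'$ and the transpose preserves the degree. It restricts to a
$k$-isomorphism.

Conversely, let $\Phi$ be a $k$-isomorphism. The $k$-jets of sections
$f_0\otimes\dots\otimes f_p$ at the diagonal points of $M^{p+1}$ span a
natural vector bundle $\mathcal J_\lambda$ over $M$. It is associated with the
representation of the jet group on $P/P_{>k}$ (see~\cite{kms}). The map $\Phi$
commutes with the fields vanishing at $0$ and with the coordinate reflections.
It therefore defines a natural bundle map
$\mathcal J_\lambda\to\mathcal J_{\lambda'}$. Given $A\in\D^k_{\lambda'}$,
write $f_0A(f_1,\dots,f_p)=\hat A(j^k(f_0\otimes\dots\otimes f_p))$, and
define $TA$ by integration by parts in
\[
\int f_0\,TA(f_1,\dots,f_p)
=\int\hat A\bigl(\Phi\,j^k(f_0\otimes\dots\otimes f_p)\bigr).
\]
Then $T$ is natural and does not increase the order. The principal symbol of
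an operator $A$ of order $j$ is the restriction of $\hat A$ to $P^t_j$, and
integration by parts does not affect this restriction. So $T$ acts on
principal symbols by the transpose of $\Phi|_{P^t_j}$, and is bijective.
\end{proof}

\subsection{Polynomials in the first two coordinates}
We name the first coordinates of $\R^n$ $u$, $y$ and, if $n\geq3$, $z$. From
now on, $\del_i$ stands for $\del/\del u_i$. Let
\begin{gather*}
R=\R[u_0,\dots,u_p],\qquad R^1=\bigoplus_iy_iR,\qquad
J=(u_0^2,\dots,u_p^2)\subset R,\\
\Lambda=R/J,\qquad Y=R^1/JR^1=\bigoplus_iy_i\Lambda.
\end{gather*}
Subscripts on these spaces denote the total degree. We identify $\Lambda$ with
the space of squarefree polynomials. We shall use the operators
\[
E_q=\sum u_i^q\frac{\del}{\del y_i},\qquad\Pi=\sum y_i\del_i,\qquad
m=\sum\lambda_iu_i,\qquad w=\sum u_iy_i\frac{\del}{\del y_i}.
\]
The first two are the actions of $u^q\del_y$ and $y\del_u$, and $m+w$ is that
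of $uy\del_y$. Within the allowed degrees, a $k$-morphism therefore commutes
with $E_q$ and $\Pi$, preserves $J=E_2R^1$, and satisfies $\Phi m=m'\Phi$ on
$R$. Since the $u_i^2$ form a regular sequence, $E_2$ induces a bijection
$Y\to J/J^2$.

\section{Invariants}\label{sec.inv}
In this section, $\Phi$ is a $k$-isomorphism from $\lambda$ to $\lambda'$,
normalized by $\Phi(1)=1$. We put $k_0=k$ if $n\geq3$ and $k_0=k-1$ if $n=2$.

\subsection{Operators of high order}
\begin{lem}\label{lem.sl2}
Let $q\geq1$. Multiplication by $m^q$ is injective on $\Lambda_j$ if
$2j+q\leq r$. If $2j+q=r+1$, its kernel has dimension
$\binom rj-\binom r{j-1}>0$ and involves only the variables $u_i$ such that
$\lambda_i\neq0$.
\end{lem}
\begin{proof}
On $\Lambda$, the operators $m$ and
$\sum_{\lambda_i\neq0}\lambda_i^{-1}\del_i$ are the raising and lowering
operators of a representation of $\sltwo$. It is the tensor product of
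$(\R^2)^{\otimes r}$ and of a trivial module. A monomial of degree $j$ in the
$r$ variables with $\lambda_i\neq0$ has weight $2j-r$. The statement follows
from the structure of finite-dimensional $\sltwo$-modules.
\end{proof}

\begin{lem}\label{lem.Y}
The map $\Phi$ induces a bijection of $Y_{\leq k_0}$, and $\Phi m=m'\Phi$ and
$\Phi w=w\Phi$ on $Y_{\leq k_0-1}$.
\end{lem}
\begin{proof}
If $n\geq3$, then $JR^1$ is the image of $\sum y_iz_jR$ under the action of
$u^2\del_z$, and $uz\del_z$ acts on $R^1$ as $m$. If $n=2$, we identify $Y$
with $J/J^2$ by means of $E_2$, which raises the degree by one and commutes
with $m$. The ideal $J^2=E_2^2(\sum y_iy_jR)$ is preserved by $\Phi$. In both
cases, we obtain the induced bijection and the relation for $m$. The relation
for $w$ follows from that for $m+w$.
\end{proof}

\begin{prop}\label{prop.high}
If $r\leq2k-2$, then $r'=r$. If $r\leq2k_0-3$, then $\lambda'$ is a
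permutation of $\lambda$.
\end{prop}
\begin{proof}
Let $r\leq2k-2$, and write $r+1=2j+q$ with $q\in\{1,2\}$. Then $j+q\leq k$.
Since $m^q$ is not injective on $\Lambda_j$, neither is $m'^q$. So $r'\leq r$,
and $r'=r$ by symmetry.

Let now $0<r\leq2k_0-3$, and write $r=2j+q$ with $q\in\{1,2\}$. Then
$j+1+q\leq k_0$. Let $c\neq0$. On $y_i\Lambda$, the operator $m-cw$ is the
multiplication by $m-cu_i$. This linear form has $r-1$ nonzero coefficients if
$\lambda_i=c$, and at least $r$ otherwise. By Lemma~\ref{lem.sl2}, the kernel
of $(m-cw)^q$ on $Y_{j+1}$ has dimension
\[
\#\{i:\lambda_i=c\}\left(\binom{r-1}{j}-\binom{r-1}{j-1}\right).
\]
By Lemma~\ref{lem.Y}, $c$ occurs as many times in $\lambda'$ as in $\lambda$.
\end{proof}

\subsection{Restriction to the cube}
Let $\F$ be the algebra of functions on $\{0,1\}^I$. We write $\overline F$
for the restriction of $F\in R$, and $\F_j$ for the image of $R_{\leq j}$. Let
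\[
s_i=1-2\overline{u_i},\qquad H=\sum\lambda_is_i=\sigma-2\overline m.
\]
The \emph{parity} of a function refers to the involution $s\mapsto-s$. We
denote by $\ev$ the evaluation at $u=0$, that is, at $s=(1,\dots,1)$.

\begin{defi}
A \emph{cube isomorphism} of order $k$ is a linear bijection $\Psi$ of $\F_k$
that preserves the filtration, the parity, the function $1$ and the form
$\ev$, and satisfies $\Psi H=H'\Psi$ on $\F_{k-1}$.
\end{defi}

\begin{lem}\label{lem.cube}
The formula $\Psi\overline F=\overline{\Phi F}$ defines a cube isomorphism of
order $k$.
\end{lem}
\begin{proof}
The kernel of the restriction map on $R_{\leq k}$ is
$(E_2-E_1)R^1_{\leq k-1}$, which $\Phi$ preserves. The substitution
$u\mapsto1-u$ is composed of a translation and of the sign $(-1)^{\deg}$, so
it commutes with $\Phi$. The other properties are clear.
\end{proof}

For the rest of this section, let $r=2d>0$. Let $K$ be the space of squarefree
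polynomials $f$ of degree $d$ such that $mf\in J$. It is the space of
$\sltwo$-invariants of $(\R^2)^{\otimes r}$. It is therefore spanned by the
products
\[
f_\pi=\prod_{\{i,j\}\in\pi}(\lambda_iu_i-\lambda_ju_j),
\]
defined up to sign, where $\pi$ runs over the partitions of
$\{i:\lambda_i\neq0\}$ into pairs.

We may also view $\F$ as the space of squarefree polynomials in $s$. Let $U$
and $D^-$ be the raising and lowering operators of Lemma~\ref{lem.sl2},
written in these variables. Then
\[
H=U+D,\qquad D=\sum\lambda_i\,\del/\del s_i.
\]
We write $K(s)$ for the copy of $K$ in the variables $s$.

\begin{lem}\label{lem.kappa}
The kernel $Z$ of $H$ on $\F_d$ is $K(s)\cap\ker D$. It has dimension
$\kappa(\lambda)$, and $\ev$ is nonzero on $Z$ if and only if $\lambda$ is
symmetric.
\end{lem}
\begin{proof}
Let $g\in Z$ have homogeneous components $g_j$. Then $Ug_{j-1}+Dg_{j+1}=0$ for
all $j$. In particular $g_d\in K(s)$. As $D$ commutes with $D^-$, we have
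$Dg_d\in\ker D^-\cap\operatorname{im}U=0$. Since $U$ is injective in degrees
less than $d$, the other components vanish. This gives the first assertion.

The operator $D$ is the sum of the lowering operators of the $r$ factors
$\R^2$, with coefficients $\lambda_i^2$. So $U$, $D^-$ and $D$ generate the
direct sum of the copies of $\sltwo$ acting diagonally on the sets of factors
$\{i:|\lambda_i|=c\}$. Its invariants form the space $Z$. This space thus has
dimension $\kappa(\lambda)$, and is spanned by the $f_\pi(s)$ such that
$|\lambda_i|=|\lambda_j|$ for each pair of $\pi$. Finally,
$\ev f_\pi(s)=\prod(\lambda_i-\lambda_j)$.
\end{proof}

\subsection{The borderline order}
For $f\in K$, we have
\[
mf=E_2f^\sharp,\qquad\text{where }f^\sharp=\sum\lambda_iy_i\del_if.
\]
Let
\[
W=JR^1+mR^1+wR^1+\Pi R,\qquad K_0=\{f\in K:f^\sharp\in W\}.
\]
If $F\in R_d$ has squarefree part $f$, and if $G\in R^1_d$, then
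\begin{equation}\label{eq.star}
mF=E_2G\quad\Longrightarrow\quad f\in K\ \text{ and }\ G-f^\sharp\in W.
\end{equation}
Indeed, $F=f+E_2G_1$ for some $G_1$, and then $G-f^\sharp-mG_1$ lies in the
kernel of $E_2$, which is contained in $JR^1$.

When $\lambda$ is balanced, we denote by $a$ and $b$ its two nonzero values,
by $A$ and $B$ the sets of indices where they are taken, and by $\G$ the
product of the symmetric groups of $A$ and $B$.

\begin{lem}\label{lem.K0}
Let $d\geq2$. If $\lambda$ is ordinary, then $K_0=0$. If $\lambda$ is
balanced, then $K_0$ is nonzero and consists of $\G$-invariants.
\end{lem}
\begin{proof}
We may discard the points with $\lambda_i=0$ and rescale the others so that
$m=\sum u_i$ and $f_\pi=\prod(u_i-u_j)$. The expressions of $\Pi$ and
$f^\sharp$ do not change. We have
$R^1/(JR^1+wR^1)=\bigoplus y_i\Lambda^{(i)}$, where $\Lambda^{(i)}$ consists
of the squarefree polynomials without $u_i$. On this space and on $\Lambda$,
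declare the monomials orthonormal. The adjoints of $m$ and $\Pi$ are then
$\sum\del_i$ and $E_1$.

Let $f\in K_0$. Take two pairs of a partition $\pi$, say $\{1,2\}$ and
$\{3,4\}$ after relabelling, and write $f_\pi=(u_1-u_2)(u_3-u_4)g$. The
polynomial
\[
G=\bigl((y_1-y_2)(u_3-u_4)-(u_1-u_2)(y_3-y_4)\bigr)g
\]
is killed by both adjoints, so it is orthogonal to $f^\sharp$. Moreover,
$(u_1+u_2)(u_3-u_4)g$ and $(u_1-u_2)(u_3+u_4)g$ lie in $m\Lambda$, so they are
orthogonal to $f$. Hence
\[
0=\langle f^\sharp,G\rangle
=\Bigl\langle f,\sum\lambda_iu_i\frac{\del G}{\del y_i}\Bigr\rangle
=\tfrac12(\lambda_1+\lambda_2-\lambda_3-\lambda_4)\langle f,f_\pi\rangle.
\]
So, if $\langle f,f_\pi\rangle\neq0$, every pair of $\pi$ has weights of sum
$\sigma/d$.

If $f\neq0$, there is such a $\pi$. By the Pl\"ucker relation, one of the two
other pairings of $\{1,2,3,4\}$ gives a partition with the same property. Thus
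$\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}$. As the two pairs were
arbitrary, $\lambda$ is constant or balanced. In the balanced case, let $\tau$
exchange two indices $i,j$ of $A$, or two of $B$. Then $f-\tau f$ is a
combination of the $f_\pi$ with $\{i,j\}\in\pi$. It is orthogonal to $f$, and
therefore zero.

It remains to find a nonzero element of $K_0$ when $\lambda$ is balanced. Let
$f$ be the sum of the products $\prod_{i\in A}(u_i-u_{\pi(i)})$ over the
bijections $\pi:A\to B$, and let $u_A=\prod_{i\in A}u_i$. For $i\in A$, the
invariants of the stabilizer of $i$ in
$\Lambda^{(i)}_{d-1}/m\Lambda^{(i)}_{d-2}$ form a space of dimension
$d-(d-1)=1$. The class of $\del_iu_A$ is not zero, because $\del_if$ is
orthogonal to $m\Lambda^{(i)}$ but not to $\del_iu_A$. So
$\del_if\equiv c_A\del_iu_A$, with $c_A$ independent of $i\in A$. The same
holds for $B$, and $f^\sharp-\Pi(ac_Au_A+bc_Bu_B)\in W$. Hence $f\in K_0$.
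\end{proof}

\begin{prop}\label{prop.border}
If $r=2k-2>0$, then $\lambda$ and $\lambda'$ are $k$-equivalent.
\end{prop}
\begin{proof}
Here $k=d+1$, and $r'=r$ by Proposition~\ref{prop.high}.

Suppose that the nonzero entries of $\lambda$ are all equal to $c$. Let
$e=\sum u_i^2\del_i$. As $u^2\del_u$ acts by $e+2m$, the map $\Phi$ commutes
with $e$ on $R$. We have $(m-ce)f_\pi=0$, hence $(m'-ce)\Phi f_\pi=0$. Let
$d_i$ be the degree of $\Phi f_\pi$ in $u_i$. The coefficient of $u_i^{d_i+1}$
gives $\lambda'_i=cd_i$. Exactly $r$ of the integers $d_i$ are nonzero, and
their sum is $\sigma/c=r$. So $\lambda'$ is a permutation of $\lambda$.

We may now assume that neither family is constant. If $d=1$, both are
balanced. Let $d\geq2$. By Lemma~\ref{lem.Y}, $\Phi W_d=W'_d$. If $f$ is a
nonzero element of $K_0$, then $\Phi f\notin J$ and
$m'\Phi f=E_2\Phi f^\sharp$. By~\eqref{eq.star}, the squarefree part of
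$\Phi f$ is a nonzero element of $K'_0$. By symmetry and Lemma~\ref{lem.K0},
the two families are both balanced or both ordinary. Lemmas~\ref{lem.cube}
and~\ref{lem.kappa} give the remaining conditions.
\end{proof}

\section{Construction of isomorphisms}\label{sec.iso}
A $k$-isomorphism restricts to a $k$-isomorphism on the polynomials in fewer
coordinates. We may therefore assume in this section that $n>k$. We also
assume that $\sigma=\sigma'$.

\subsection{Designs}
Let $\A$ be the algebra of real functions on the set of maps $\varphi:I\to I$.
Let $\A_j$ be spanned by the functions that depend on at most $j$ of the
values $\varphi(i)$. For $h\in\R^I$, put
\[
h^{(i)}(\varphi)=h(\varphi(i)),\qquad
\ell_h=\sum_i\lambda_ih^{(i)}-\sum_l\lambda'_lh(l)\in\A_1.
\]
Notice that $\ell_h=0$ if $h$ is constant.

\begin{defi}
A \emph{design} of order $j$ is a linear form $\E$ on $\A_j$ that vanishes on
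$\ell_h\A_{j-1}$ for all $h$.
\end{defi}

Let $\varphi_*F=F(x_{\varphi(0)},\dots,x_{\varphi(p)})$. If $F\in P_{\leq j}$,
the function $\varphi\mapsto\varphi_*F$ belongs to $\A_j\otimes P$, and we may
set
\begin{equation}\label{eq.special}
\Phi F=\E(\varphi_*F).
\end{equation}
We have $\varphi_*L^\lambda_XF-L^{\lambda'}_X\varphi_*F=\ell_h\,\varphi_*F$
with $h(l)=\dv X(x_l)$. This vanishes if $X$ is affine, and is killed by $\E$
if $\deg F<j$. So $\Phi$ is a $j$-morphism. We call such morphisms
\emph{special}. They form a vector space, which is stable under composition on
either side with the permutations that fix $\lambda$ and $\lambda'$.

Let $r=2d$ and let $\Phi$ be a special $d$-morphism. For $f\in K$, we define
the \emph{obstruction}
\[
o(f)=E_2\Phi f^\sharp-m'\Phi f\in R_{d+1}.
\]
Write $f[h]=f(h^{(0)},\dots,h^{(p)})$. Since $mf=E_2f^\sharp$, the function
$\ell_hf[h]$ lies in $\A_d$, and the value of $o(f)$ at $u=h$ is
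\begin{equation}\label{eq.obs}
o(f)(h)=\E(\ell_hf[h]).
\end{equation}

\begin{lem}\label{lem.ext}
A special $(j-1)$-morphism extends to a special $j$-morphism if $r\geq2j-1$.
It also extends if $r=2j-2>0$ and $o(f)=0$ for all $f\in K$.
\end{lem}
\begin{proof}
Let $C=\{h:h(0)=0\}$, with basis $h_1,\dots,h_p$. We must show that the design
kills each element $g=\sum\ell_{h_l}g_l$ such that $g$ and all the $g_l$ lie
in $\A_{j-1}$. The leading terms of the $g_l$ form a cycle of degree $j$ in
the Koszul complex
\[
\textstyle\bigwedge^2C\otimes\operatorname{gr}\A\longrightarrow
C\otimes\operatorname{gr}\A\longrightarrow\operatorname{gr}\A,
\]
where $C$ has degree one and $h$ acts by the leading term of $\ell_h$. If this
cycle is a boundary, we may change the $g_l$ by a trivial relation among the
$\ell_{h_l}$ so that they lie in $\A_{j-2}$. Then $\E(g)=0$.

Let $V=\R\oplus C$, and view $C=\operatorname{Hom}(\R,C)$ as an abelian
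subalgebra of $\gl(V)$. After rescaling, the $C$-module
$\operatorname{gr}\A=V^{\otimes I}$ is the tensor product of $V^{\otimes r}$
and of a trivial module. Kostant's theorem~\cite{kos} states that, for the
Schur module $S_\nu V$ of a partition $\nu$,
\[
H_1(C,S_\nu V)\cong S_{(\nu_1+1,\nu_3,\nu_4,\dots)}C
\]
as a $GL(C)$-module. If $|\nu|=r$, this has degree
$r-\nu_2+1\geq\lceil r/2\rceil+1$. So there is no homology in degree $j$ when
$r\geq2j-1$.

If $r=2d$ and $j=d+1$, only $\nu=(d,d)$ contributes, and the homology is a sum
of symmetric powers $S^{d+1}C$. It is spanned by the $GL(C)$-translates of
cycles of weight $(d+1,0,\dots,0)$. These are the cycles $h\otimes f[h]$ with
$h\in C$ and $f\in K$. We conclude by~\eqref{eq.obs}.
\end{proof}

An extension need not be bijective, so we now describe how to correct it. Let
$m_\nu=\sum_i\lambda_ix_i^\nu$, so that $m_1=m$. For $1\leq j\leq k$, let
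$N_j$ be the part of degree $j$ of the ideal of $P$ generated by the $m_\nu$
and by the products $x_i^\nu x_i^{\nu'}$ of two coordinates of the same point.

\begin{lem}\label{lem.corr}
Let $\Phi$ be a special $j$-morphism, bijective in degrees less than $j$.
\begin{enumerate}
\item[(a)] $\Phi N_j=N'_j$.
\item[(b)] Let $\varepsilon:P_j\to P_j^t$ be $\gl_n$-equivariant and vanish on
$N_j$. Extended by zero to lower degrees, it is a special $j$-morphism.
\item[(c)] If $\Phi$ is injective on a $\gl_n$-submodule $N$ of $P_j$
containing $N_j$, there is a special $j$-isomorphism equal to $\Phi$ on
$P_{<j}$ and on $N$.
\end{enumerate}
In \emph{(c)}, if a group of permutations fixing $\lambda$ and $\lambda'$
preserves $N$ and commutes with $\Phi$, the isomorphism can be chosen to
commute with it.
\end{lem}
\begin{proof}
(a) It suffices to see that $N_j$ is spanned by the spaces
$L^\lambda_XP_{j-1}$ with $X$ quadratic. These are clearly contained in $N_j$.
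Conversely, take a generator $q(x_i)G$ or $m_\nu G$ of $N_j$, where $q$ and
$G$ are monomials and $q$ is quadratic. As $n>j$, some coordinate $v$ is
absent from $G$ and from $q$, respectively from $G$ and from $x^\nu$. Then
$q(x_i)G=L^\lambda_{q\del_v}(v_iG)$ and
$m_\nu G=L^\lambda_{x^\nu v\del_v}G$.

(b) The algebra $P^t$ consists of the polynomials in the $x_l-x_0$. Let
$S\subset I$ have $j$ elements. By the first fundamental theorem for $GL_n$,
there are constants $c_{S,l}$, indexed by $l\in\{1,\dots,p\}^S$, such that
\[
\varepsilon\Bigl(\prod_{i\in S}\xi_i(x_i)\Bigr)
=\sum_lc_{S,l}\prod_{i\in S}\xi_i(x_{l_i}-x_0)
\]
for all linear forms $\xi_i$. Let $\E$ vanish on $\A_{j-1}$ and satisfy
\[
\E\Bigl(\prod_{i\in S}h_i^{(i)}\Bigr)
=\sum_lc_{S,l}\prod_{i\in S}\bigl(h_i(l_i)-h_i(0)\bigr)
\]
for all $h_i\in\R^I$. Then~\eqref{eq.special} gives $\varepsilon$. Evaluate
the identity $\varepsilon(m_1x^2_{i_2}\cdots x^j_{i_j})=0$ at the points
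$x_l=(h_1(l),\dots,h_j(l),0,\dots,0)$. We get
$\E(\ell_{h_1}h_2^{(i_2)}\cdots h_j^{(i_j)})=0$, so $\E$ is a design.

(c) By complete reducibility, we may write
\[
P^t_j=(N\cap P^t_j)\oplus C_1=\Phi(N\cap P^t_j)\oplus C_2,
\]
and there is an isomorphism of modules $\theta:C_1\to C_2$. Choose
$\varepsilon$ as in (b), equal to $0$ on $N$ and to $\theta-\Phi$ on $C_1$.
Then $\Phi+\varepsilon$ is injective on $P^t_j$. Its kernel is contained in
$P^t_j$, because it commutes with the constant fields and is injective on
$P_{j-1}$. The same argument applies when a finite group acts as well.
\end{proof}

\subsection{Operators of low order}
\begin{prop}\label{prop.low}
If $r\geq2k-1$ and $r'\geq2k-1$, there is a $k$-isomorphism from $\lambda$ to
$\lambda'$.
\end{prop}
\begin{proof}
We construct special $j$-isomorphisms in both directions by induction on
$j\leq k$, starting from the identity of $P_0$. Lemma~\ref{lem.ext} extends
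those of order $j-1$ to order $j$. By Lemma~\ref{lem.corr}(a), the extensions
map $N_j$ onto $N'_j$ and $N'_j$ onto $N_j$. They are thus injective on these
spaces, and Lemma~\ref{lem.corr}(c) applies.
\end{proof}

\subsection{The borderline order}
Let now $r=r'=2d>0$ and $k=d+1$. After a permutation, $\lambda$ and $\lambda'$
vanish at the same indices. A $k$-isomorphism for the other indices, tensored
with the identity, is a $k$-isomorphism. \emph{We therefore assume until the
end of this section that no weight vanishes.} Rescaling the points then shows
that $\dim N_j=\dim N'_j$. In Lemma~\ref{lem.corr}, $\Phi$ is thus always
injective on $N_j$.

For $j\leq d$, let $\Gamma_j$ be the kernel of $D^-$ among the squarefree
polynomials of degree $j$ in $s$. It is a complement of the image of $U$, and
$\Gamma_d=K(s)$. A \emph{frame} consists, for each $j\leq d$, of functions
$\gamma\in\F_j$ of parity $(-1)^j$ whose components of degree $j$ form a basis
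modulo the image of $U$. By Lemma~\ref{lem.sl2}, $U$ is injective in degrees
less than $d$, and $U^2$ is a bijection from degree $d-1$ to degree $d+1$. So
the functions
\begin{equation}\label{eq.frame}
H^q\gamma,\qquad j+q\leq d+1,\quad(j,q)\neq(d,1),
\end{equation}
where $\gamma$ has degree $j$, form a basis of $\F_{d+1}$ adapted to the
filtration.

\begin{lem}\label{lem.frame}
If $\lambda$ and $\lambda'$ satisfy condition \emph{(4)} of
Definition~\ref{def.equiv}, there is a cube isomorphism of order $d+1$.
\end{lem}
\begin{proof}
Ordinary families occur only if $d\geq2$. We shall find a frame whose member
of degree $0$ is $1$, and whose members $f_1,f_2,\dots$ of degree $d$ satisfy
the following conditions.
\begin{itemize}
\item $Hf_l=0$ if $l\leq\kappa(\lambda)$. The other $Hf_l$ are distinct
members of degree $d-1$.
\item The form $\ev$ equals $1$ on the member $1$, on $f_1$ if $\lambda$ is
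symmetric, and on one member of degree one, not among the $Hf_l$, if
$\sigma=0$. It vanishes on all other members.
\end{itemize}
Matching the bases~\eqref{eq.frame} of two such frames gives the required map,
since $\ev(H^q\gamma)=\sigma^q\ev\gamma$.

By Lemma~\ref{lem.kappa}, we can take for the first $\kappa(\lambda)$
functions $f_l$ a basis of $Z$ with the prescribed values of $\ev$. Complete
it to a basis of $\Gamma_d$ by functions $g_l$. Let $\omega_j$ be $1$ if $j$
is even and $s_0$ if $j$ is odd; it lies in $\F_{j-2}$ when $j\geq2$. Put
$f_l=g_l-\ev(g_l)\omega_d$. Then $Hf_l=Dg_l-\ev(g_l)H\omega_d$, and the $Dg_l$
are independent elements of $\Gamma_{d-1}$. So the $Hf_l$ can be taken as
members of degree $d-1$, and $\ev$ vanishes on them.

Complete the frame. In degrees $j\geq2$, we make $\ev$ vanish on the new
members by subtracting multiples of $\omega_j$. In degree one, we subtract
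multiples of $H$ if $\sigma\neq0$. If $\sigma=0$, then $\ev H=0$, and we
complete by $s_0$ and by linear forms on which $\ev$ vanishes.
\end{proof}

We now treat conditions (3) and (4) together. Under (4), let $\G$ be the
trivial group, and put $V^\circ=V$ for any space $V$. Under (3), permute
$\lambda'$ so that it takes the values $a'$ on $A$ and $b'$ on $B$, and let
$V^\circ$ be the sum of the nontrivial isotypic components of a $\G$-module
$V$.

\begin{lem}\label{lem.lift}
If $d\geq2$, there is a special $d$-isomorphism that commutes with $\G$ and
whose obstruction vanishes on $K^\circ$.
\end{lem}
\begin{proof}
We first fix a bijection $\Psi$ of $\F^\circ_{d+1}$ that commutes with $\G$,
preserves the filtration, the parity and $\ev$, and intertwines $H$ and $H'$.
Under (4), it is given by Lemma~\ref{lem.frame}. Under (3), the substitution
$\lambda_is_i\mapsto\lambda'_is_i$ identifies each $\Gamma_j$ with
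$\Gamma'_j$. On $\Gamma_d$ we have
\[
H=D=(a^2-b^2)\sum_{i\in A}\lambda_i^{-1}\del/\del s_i,
\]
and $a^2=b^2$ if and only if $\sigma=0$. After multiplying the identification
by a nonzero constant on $\Gamma_{d-1}$, we may thus match the
bases~\eqref{eq.frame}. The condition on $\ev$ holds because $\ev$ vanishes on
$\F^\circ$.

We construct, by induction on $j\leq d$, a special $j$-isomorphism $\Phi$ that
commutes with $\G$ and for which the defect
\[
\eta(F)=\Psi\overline F-\overline{\Phi F}
\]
vanishes on $R^\circ_{\leq j}$. For $j=0$, we take the identity. For $j\geq1$,
we extend the map already found by Lemma~\ref{lem.ext}, average its conjugates
under $\G$, and correct it as follows.

\emph{First correction.} As $E_2G$ and $E_1G$ have the same restriction to the
cube, $\eta(E_2G)=\eta(E_1G)=0$ for $G\in(R^1_{j-1})^\circ$. Also
$\eta(mF)=\overline{m'}\eta(F)=0$ for $F\in R^\circ_{j-1}$. So $\eta$ vanishes
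on $N_j\cap R_j^\circ$. Since $\eta$ commutes with the involution and vanishes
in lower degrees, its values on $R_j^\circ$ have parity $(-1)^j$. They are
killed by $\ev$.

Any $g\in\F_j$ with these two properties is the restriction of an element of
$R_j\cap P^t$. Indeed, on the face $u_0=0$, it is a squarefree polynomial in
$u_1,\dots,u_p$ of degree at most $j$ without constant term. Raising exponents
turns it into a homogeneous polynomial $G$ of degree $j$. Then
$G(u_1-u_0,\dots,u_p-u_0)$ equals $g$ on that face, and on the whole cube by
parity.

We may therefore lift $\eta$ to a $\G$-equivariant map
$\varepsilon:R_j^\circ\to R_j\cap P^t$ that vanishes on $N_j\cap R_j^\circ$.
Now $R_j$ is the space of highest weight vectors of weight $(j,0,\dots,0)$ in
$P_j$. So the $\gl_n$-module $S_j$ generated by $R_j^\circ$ is a sum of
isotypic components for $\gl_n$ and $\G$. Extend $\varepsilon$ equivariantly
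to $S_j$, and by zero to the other components. Adding it to $\Phi$, as
Lemma~\ref{lem.corr}(b) allows, we obtain $\eta=0$.

If $F\in R^\circ_j$ and $\Phi F=0$, then $\overline F=0$. Hence
$F\in J_j\subset N_j$, and $F=0$. So $\Phi$ is injective on $S_j$, and thus on
$N_j+S_j$. If $j<d$, Lemma~\ref{lem.corr}(c) completes the step.

\emph{Second correction, for $j=d$.} Let $f\in K^\circ$. The commutators of
$\sum\del_i$ with $E_2$ and $m$ are $2E_1$ and $\sigma$. Therefore
\[
\sum\del_i\,o(f)=\Phi\sum\del_i(E_2f^\sharp-mf)=0.
\]
Moreover $o(f)$ vanishes on the cube, because
\[
\overline{E_2\Phi f^\sharp}=\overline{\Phi E_1f^\sharp}
=\Psi\overline{E_1f^\sharp}=\Psi\overline{mf}=\overline{m'\Phi f}.
\]
Put $\tilde u_i=u_i-u_0$ and $\tilde y_i=y_i-y_0$. Then $o(f)$ is a
combination of differences of two monomials of degree $d+1$ that involve the
same variables $\tilde u_i$. It thus lies in the ideal generated by the
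polynomials
\[
\tilde u_i\tilde u_l(\tilde u_i-\tilde u_l)
=E_2(\tilde y_i\tilde u_l-\tilde y_l\tilde u_i).
\]
Hence $o(f)=E_2G_f$, with $G_f\in R^1_d\cap P^t$ and $E_1G_f=0$. We choose
$f\mapsto G_f$ linear and $\G$-equivariant.

We have $R^1_d=\Pi R_d\oplus\ker E_1$, and the second term is the space of
highest weight vectors of weight $(d-1,1,0,\dots,0)$. Let $f^\flat$ be the
component of $f^\sharp$ in it. The identity $m_2F=\Pi(mF)-m\Pi F$ shows that
$W_d=(N_d\cap R^1)+\Pi R_d$. So $f^\flat\in N_d$ if and only if $f\in K_0$. By
Lemma~\ref{lem.K0}, $K^\circ\cap K_0=0$. There is thus a $\G$-equivariant map
$\varepsilon$ as in Lemma~\ref{lem.corr}(b) that sends $f^\flat$ to $-G_f$ for
$f\in K^\circ$, and vanishes on the components of other highest weights.
Adding it to $\Phi$, we obtain $o(f)=0$ on $K^\circ$.

Let $N$ be the $\gl_n$-module generated by $N_d$, $S_d$ and these $f^\flat$.
To see that $\Phi$ is injective on $N$, it remains to show that
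$\Phi f^\flat\in N'_d$ implies $f=0$. In that case $\Phi f^\sharp\in W'$.
By~\eqref{eq.star}, the squarefree part of $\Phi f$ lies in
$K'^\circ\cap K'_0=0$. So $\Phi f\in J_d^\circ=\Phi J_d^\circ$. Hence
$f\in J$, and $f=0$. We conclude by Lemma~\ref{lem.corr}(c), which does not
change the obstruction on $K^\circ$, since $N$ contains $f$ and $f^\sharp$.
\end{proof}

\subsection{Balanced weights}
Under condition (3), we must still deal with the $\G$-invariant polynomials.
We use explicit designs, modelled on the functional of Grigoriev~\cite{gri}
for the knapsack problem.

\begin{lem}\label{lem.bal}
Let $\lambda$ and $\lambda'$ be balanced, with $d\geq1$. There is a special
$d$-morphism with zero obstruction that vanishes on $P^\circ_{\leq d}$ and is
a bijection of the space of $\G$-invariants of $P_{\leq d}$.
\end{lem}
\begin{proof}
For a signed measure $\nu$ on $I$, define the polynomials $e_j(\nu,h)$ by
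\[
\sum_je_j(\nu,h)t^j=\prod_{l\in I}(1+th(l))^{\nu_l}.
\]
With $\nabla_g=\sum_lg(l)\,\del/\del h(l)$, differentiation gives
\begin{equation}\label{eq.newton}
\nu(g)\,e_j=\nabla_ge_{j+1}+\nabla_{gh}e_j.
\end{equation}
Let $\alpha$ and $\beta$ be the counting measures of $A$ and $B$. Then
$e_j(\varphi_*\alpha,h)$ is the elementary symmetric function of the
$h^{(i)}$, $i\in A$.

If $\nu$ has mass $d$, let $\E^A_\nu$ be the linear form on the functions of
$\varphi|_A$ that is invariant under the permutations of $A$ and sends
$\prod_{i\in A}h^{(i)}$ to $e_d(\nu,h)$. Formula~\eqref{eq.newton} with $g=1$
reads $(d-j)e_j=\nabla_1e_{j+1}$. So $\E^A_\nu$ sends
$e_j(\varphi_*\alpha,h)$ to $e_j(\nu,h)$ for all $j\leq d$.
Using~\eqref{eq.newton} again, we get
\begin{equation}\label{eq.gri}
\E^A_\nu\bigl((\varphi_*\alpha-\nu)(g)\,e_j(\varphi_*\alpha,h)\bigr)=
\begin{cases}0&\text{if }j<d,\\
-\nabla_ge_{d+1}(\nu,h)&\text{if }j=d.\end{cases}
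\end{equation}
By symmetry and polarization, $\E^A_\nu$ kills the product of
$(\varphi_*\alpha-\nu)(g)$ with any function of fewer than $d$ values of
$\varphi$.

Let $\nu_\theta=\frac12(\alpha+\beta)+\frac\theta2(\alpha-\beta)$, and let
$(\theta,\zeta)$ lie on the line $\Delta$ of equation $a\theta+b\zeta=a'-b'$.
Since $a+b=a'+b'$, we have
\[
\ell_h=a(\varphi_*\alpha-\nu_\theta)(h)+b(\varphi_*\beta-\nu_\zeta)(h).
\]
So $\E^A_{\nu_\theta}\otimes\E^B_{\nu_\zeta}$ restricts to a design of order
$d$. The corresponding morphism $\Phi_{\theta,\zeta}$ vanishes on $P^\circ$.
Up to degree $d$, the $\G$-invariants are freely generated by the power sums
$\sum_l\alpha_lq(x_l)$ and $\sum_l\beta_lq(x_l)$, where $q$ runs over the
nonconstant monomials. On their products, $\Phi_{\theta,\zeta}$ is the
substitution $\alpha\mapsto\nu_\theta$, $\beta\mapsto\nu_\zeta$. It is thus a
polynomial function of degree at most $d$ on $\Delta$.

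The coefficients of $u_A$ and $u_B$ in any $f_\pi$ are proportional to $a^d$
and $(-b)^d$. By~\eqref{eq.obs} and~\eqref{eq.gri}, $o(f)(h)$ is therefore the
product of a constant depending only on $f$ by
\[
TQ=a^{d+1}Q(\theta)-(-b)^{d+1}Q(\zeta),\qquad
\text{where }Q(\theta)=e_{d+1}(\nu_\theta,h).
\]
The polynomial $Q$ has degree at most $d+1$ and vanishes at $\pm1$, and $TQ$
has degree at most $d$ on $\Delta$. We take
$\Phi=\tau(\Phi_{\theta,\zeta})$, where $\tau$ is a linear form on the
polynomials of degree at most $d$ on $\Delta$. As $\tau$ is a combination of
evaluations, $\Phi$ is special. We must choose $\tau$ so that $\tau(TQ)=0$ and
$\Phi$ is bijective on the invariants.

Suppose that $\sigma\neq0$. Let $\theta_0=(a'-b')/(a+b)$ and
$t_0=2a'b'/(a+b)$. Parametrize $\Delta$ by $\theta=\theta_0+t/a$,
$\zeta=\theta_0-t/b$. Then $T$ sends $(\theta-\theta_0)^j$ to $c_jt^j$, where
$c_j=a^{d+1-j}-(-b)^{d+1-j}$. For $j\leq d$, $c_j$ and $c'_j$ are not zero,
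and we put $\tau(t^j)=t_0^jc'_j/c_j$. Since $1=\theta_0+t_0/a'$ and
$-1=\theta_0-t_0/b'$, we get
\[
\tau(TQ)=a'^{\,d+1}Q(1)-(-b')^{d+1}Q(-1)=0.
\]
The substitution sends $a\alpha+b\beta$ to $a'\alpha+b'\beta$, and multiplies
$\alpha-\beta$ by $t(a+b)/(2ab)$. As no $\tau(t^j)$ vanishes, $\Phi$ sends a
basis of the invariants to a basis.

Suppose that $\sigma=0$. Let $c=a'/a$, $\theta=t+c$ and $\zeta=t-c$. Then $T$
maps the polynomials of degree at most $d+1$ onto those of degree at most $d$,
and its kernel consists of the constants. So the rule $\tau(TQ)=Q(1)-Q(-1)$,
imposed for all such polynomials, defines $\tau$, and $\tau(1)\neq0$. The
substitution multiplies $\alpha-\beta$ by $c$ and adds $t(\alpha-\beta)$ to
$\alpha+\beta$. So $\Phi$ is triangular on the invariants, with diagonal
entries of the form $c^q\tau(1)$.
\end{proof}

\begin{prop}\label{prop.exist}
If $\lambda$ and $\lambda'$ satisfy condition \emph{(3)} or \emph{(4)} of
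Definition~\ref{def.equiv}, there is a $k$-isomorphism from $\lambda$ to
$\lambda'$.
\end{prop}
\begin{proof}
There is a special $d$-isomorphism with zero obstruction. Under (4), it is
given by Lemma~\ref{lem.lift}. Under (3) with $d=1$, it is given by
Lemma~\ref{lem.bal}, since then $P^\circ=0$. Under (3) with $d\geq2$, we
compose the map of Lemma~\ref{lem.lift} with the projection onto $P^\circ$,
and add the map of Lemma~\ref{lem.bal}. This isomorphism extends to order
$k=d+1$ by Lemma~\ref{lem.ext}. The extension is injective on $N_k$, and
Lemma~\ref{lem.corr}(c) makes it bijective.
\end{proof}

\section{Classification}\label{sec.class}
\subsection{The general case}
\begin{thm}\label{thm.main}
Let $p\geq1$, $k\geq0$ and $\lambda,\lambda'\in\R^{p+1}$. If $\dim M\geq3$,
the $\vect(M)$-modules $\D^k_\lambda$ and $\D^k_{\lambda'}$ are isomorphic if
and only if $\lambda$ and $\lambda'$ are $k$-equivalent. There is then an
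isomorphism which is a differential operator commuting with all local
diffeomorphisms.

If $\dim M=2$, the condition is still sufficient. It is necessary except
possibly when $r=r'\in\{2k-4,2k-3\}$.
\end{thm}
\begin{proof}
Proposition~\ref{prop.red} reduces the question to the existence of a
$k$-isomorphism. The condition is sufficient by Propositions~\ref{prop.low}
and~\ref{prop.exist}, permutations being realized by permuting the points
$x_i$. Conversely, if condition (2) of Definition~\ref{def.equiv} fails, we
may assume that $r\leq2k-2$. Then $r'=r$. The case $r=0$ is trivial, and the
others are covered by Propositions~\ref{prop.high} and~\ref{prop.border}.
\end{proof}

For instance, let $p$ be even and $\dim M\geq3$, and consider the families of
a given shift in which no weight vanishes. Their modules are all isomorphic if
$k\leq p/2+1$, and determine the weights up to a permutation if
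$k\geq p/2+2$.

\subsection{Bidifferential operators}
\begin{thm}\label{thm.bi}
Let $p=2$ and $\dim M\geq2$. Then $\D^k_\lambda$ and $\D^k_{\lambda'}$ are
isomorphic if and only if $\lambda$ and $\lambda'$ are $k$-equivalent. For a
given shift, the classes are the following.
\begin{enumerate}
\item If $k=1$, the families $\lambda\neq0$ form one class, and $\lambda=0$
forms another.
\item If $k=2$, the class is determined by $r$ and, when $r=2$, by whether the
two nonzero weights are equal. There are four classes if $\delta\neq1$ and
three if $\delta=1$.
\item If $k\geq3$, two modules are isomorphic if and only if their triples
$(1-\mu,\lambda_1,\lambda_2)$ agree up to a permutation.
\end{enumerate}
\end{thm}
\begin{proof}
If $r\leq1$, then $r$ and $\sigma$ determine $\lambda$ up to a permutation. In
view of Theorem~\ref{thm.main}, only the cases $k=3$, $r=r'\in\{2,3\}$ remain.
We use the cube isomorphism $\Psi$ of order $3$ given by Lemma~\ref{lem.cube}.

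Let $r=2$, with nonzero weights $a$ and $b$. The functions of the two
corresponding variables form a subspace of $\F_2$ stable under $H$, on which
$H$ has the eigenvalue $a-b$. So $a-b$ is one of the eigenvalues $\pm\sigma$,
$\pm(a'-b')$ of $H'$. It differs from $\pm\sigma$, hence
$\{a,b\}=\{a',b'\}$.

Let $r=3$, so that $\F_3=\F$. Denote by $\sigma_2$ and $\sigma_3\neq0$ the
elementary symmetric functions of $\lambda$ of degrees $2$ and $3$. Up to a
nonzero constant, the determinant of $t-H:\F_2\to\F_3/\R$ is the same
polynomial in $t$ for $\lambda$ and for $\lambda'$. By the cofactor formula,
it is proportional to
\begin{multline*}
\prod_{s\in\{\pm1\}^3}(t-H(s))\sum_{s\in\{\pm1\}^3}\frac{s_0s_1s_2}{t-H(s)}\\
=16\sigma_3\bigl(3t^4-2(\sigma^2-2\sigma_2)t^2
+\sigma(4\sigma\sigma_2-\sigma^3-8\sigma_3)\bigr).
\end{multline*}
So $\sigma_2=\sigma'_2$, and $\sigma_3=\sigma'_3$ if $\sigma\neq0$.

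Let $\sigma=0$. Then $\sigma_2=-\frac12\sum\lambda_i^2\neq0$. There is a
unique linear form $g$ in $s$ such that $H^2g=H$. It takes the value
$-1/(2\lambda_i)$ at the point whose only negative coordinate is $s_i$. These
three points have sum $(1,1,1)$, so $\ev g=-\sigma_2/(2\sigma_3)$. Since
$\Psi g=g'$, we get $\sigma_3=\sigma'_3$ again. In both cases, $\lambda'$ is a
permutation of $\lambda$.
\end{proof}

\subsection{Linear operators}
The argument above for $r=2$ also applies to $p=1$, so the classification
holds for linear operators whenever $\dim M\geq2$. Operators from
$\nu$-densities to $\nu$-densities correspond to $\lambda=(1-\nu,\nu)$. For
$k=2$, we have $r=1$ if $\nu\in\{0,1\}$, the family is constant if
$\nu=\frac12$, and it is balanced otherwise. These are the three classes
of~\cite{do}. For $k\geq3$, only the exchange $\nu\mapsto1-\nu$ remains, as
in~\cite{lmt}.

\end{document}
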